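\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Damped-undamped plates without geometric control]
{Exponential stability of damped-undamped plates without geometric control}
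\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which damped regions the transmission problem between an undamped and a structurally damped plate is exponentially stable. A necessary and sufficient condition is given in terms of a Helmholtz problem on the undamped part. If this part is enclosed by the interface, we prove that it suffices that all geodesics of some fixed length touch the closure of the damped part. On spheres, flat tori and hinged rectangles of dimension two this condition turns out to be necessary, while on negatively curved surfaces every damped region works.
\end{abstract}

\subjclass[2020]{74K20; 35B40; 93D23; 58J47}
\keywords{Plate equation, transmission problem, structural damping, exponential stability, weak geometric control}

\maketitle

\section{Introduction}

In this paper, we study a thin plate made of two materials, one purely elastic and the other structurally damped, and we ask where the damped material has to be placed to make the energy decay exponentially. If the whole plate is damped, the semigroup is analytic and exponentially stable, see \cite{CT}. If only a part is damped, the answer depends on the geometry.

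Denk and Kammerlander \cite{DK} proved exponential stability for a clamped plate in $\R^n$, $n\le4$, whose damped part contains a neighbourhood of the whole boundary. For related results with nonlinear damping see \cite{Te}. Gevrey regularity has been obtained for beams in \cite{CD}, and for plates with large damped regions such as a collar of the boundary, see the account in \cite{AHT}. For a small damped part, Ammari, Hassine and Robbiano \cite{AHR} showed logarithmic decay. To our knowledge, all results on exponential stability for this model concern situations in which every ray enters the damped part, i.e., in which the geometric control condition of \cite{BLR} holds, and no characterization of the stabilizing regions is available.

More is known for viscous damping. A hinged rectangular plate is then stabilized by every open set, as follows from \cite{Ja}. For waves with discontinuous damping, Burq and G\'erard \cite{BG} discuss the \emph{weak} geometric control condition, which only requires that rays meet the closed support of the damping. They show that it is necessary but not sufficient for exponential decay. We will see that structural damping behaves differently in both situations.

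Let $\Omega$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$, with or without boundary, for instance the closure of a bounded domain in $\R^n$. Let $\Gamma$ be a smooth closed hypersurface in its interior which divides $\Omega$ into two non-empty relatively open sets $\Omega_1$ and $\Omega_2$ with common boundary $\Gamma$. These sets need not be connected. We write $\nu$ for the unit normal on $\Gamma$ pointing out of $\Omega_2$, and $\Sigma_j:=\partial\Omega\cap\Omega_j$. With $\rho>0$ and $a:=\rho\one_{\Omega_1}$, we consider
\begin{equation}\label{1-1}
 \partial_t^2u+\Delta^2u-\div(a\nabla\partial_tu)=0\quad\text{in }(0,\infty)\times\Omega .
\end{equation}
In terms of $u_j:=u|_{\Omega_j}$, this contains the transmission conditions
\[
 u_1=u_2,\quad \partial_\nu u_1=\partial_\nu u_2,\quad \Delta u_1=\Delta u_2,\quad
 \partial_\nu\Delta u_1-\rho\partial_\nu\partial_tu_1=\partial_\nu\Delta u_2\quad\text{on }\Gamma .
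\]
The plate is hinged on $\Sigma_2$, i.e., $u=\Delta u=0$ there. Each component of $\Sigma_1$ is either hinged or clamped ($u=\partial_\nu u=0$). The setting of \cite{DK} is the Euclidean case with $\Sigma_2=\emptyset$. The energy
\[
 E(t):=\frac12\int_\Omega|\partial_tu|^2+|\Delta u|^2\,dx
 \quad\text{satisfies}\quad E'(t)=-\rho\int_{\Omega_1}|\nabla\partial_tu|^2\,dx .
\]

We prove three main results. The first one, Theorem~\ref{thm:criterion}, holds in every geometry. It states that the resolvent norm of the plate at $\mathrm ik^2$ is comparable to the norm of the solution operator of the Helmholtz equation in $\Omega_2$ with wave number $k$ and an impedance condition on $\Gamma$, as long as one of them is polynomially bounded. Thus \eqref{1-1} is exponentially stable if and only if this solution operator is bounded uniformly in $k$.

The second one, Theorem~\ref{thm:weak}, concerns the weak geometric control condition
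\begin{equation}\label{W}\tag{W}
 \Sigma_2=\emptyset,\ \text{and the open set $\Omega_2$ contains no geodesic of length $T_0$ for some $T_0>0$.}
\end{equation}
We show that \eqref{W} implies exponential stability and Gevrey regularity, in all dimensions and for all metrics. Geodesics which only graze the interface and never enter the damped part are allowed, with any order of contact.

The third one, Theorem~\ref{thm:class}, is a complete geometric answer for closed orientable surfaces of constant curvature and for hinged rectangles with a smooth damped region. In negative curvature, every damped region gives exponential decay. In all other cases,
\[
 \text{\eqref{1-1} is exponentially stable}\iff\text{every closed geodesic meets }\overline{\Omega_1},
\]
where periodic billiard trajectories take the place of closed geodesics in the rectangle. In particular, a damped patch in the interior of a hinged rectangle never gives exponential decay. In the flat cases we show that the energy of classical solutions always decays like $t^{-4}$, and that this rate is optimal for strips.

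The paper is organized as follows. Section~2 reduces the resolvent to a scalar operator. In Section~3 we estimate the solution in the damped part, and this yields the general criterion in Section~4. Section~5 contains the main step. There, a Carleman estimate keeps weakly damped waves at a distance $\gg k^{-2/3}$ from the interface. On the other hand, such a wave has a piece of size $k^{-1/3}$ in phase space whose barycentre follows a geodesic up to an error $O(k^{-2/3})$, and this contradicts \eqref{W}. Surfaces and rectangles are treated in Section~6.

\section{The resolvent of the first-order system}

We write $\|\cdot\|_U$ for the norm of $L^2(U)$ and omit $U$ if it is the domain of the function. Throughout, $k\ge1$ and $h:=1/k$, and the generic constants $c,C>0$ do not depend on $k$.

Let $V$ be the space of all $u\in H^2(\Omega)\cap H^1_0(\Omega)$ with $\partial_\nu u=0$ on the clamped components. We equip $\cH:=V\times L^2(\Omega)$ with the norm $(\|\Delta u\|^2+\|v\|^2)^{1/2}$. If $\partial\Omega=\emptyset$, the mean value decouples in \eqref{1-1}, and we restrict both components of $\cH$ to mean value zero. We set
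\[
 \cA(u,v):=\big(v,\,-\Delta^2u+\div(a\nabla v)\big).
\]
Here the second component is understood as the functional $\phi\mapsto-\langle\Delta u,\Delta\phi\rangle-\langle a\nabla v,\nabla\phi\rangle$ on $V$, and $D(\cA)$ consists of all $(u,v)\in\cH$ with $v\in V$ for which it belongs to $L^2(\Omega)$. As in \cite[Section~2]{DK}, the theorems of Lax--Milgram and Lumer--Phillips show that $\cA$ is boundedly invertible and generates a contraction semigroup $(\cT(t))_{t\ge0}$.

On $V$ we use the norm $\|u\|_V^2:=\|u\|^2+\|h^2\Delta u\|^2$, and we define $L\colon V\to V'$ by
\[
 Lu:=h^4\Delta^2u-u-\mathrm ih^2\div(a\nabla u)
\]
in the same weak sense. Then
\begin{equation}\label{2-1}
 \Re\langle Lu,u\rangle=\|h^2\Delta u\|^2-\|u\|^2,\qquad
 \Im\langle Lu,u\rangle=\rho\|h\nabla u\|_{\Omega_1}^2 .
\end{equation}

\begin{lemma}\label{lem:scalar}
The operator $L$ is invertible, and $\mathrm i\R$ belongs to the resolvent set of $\cA$. The quantity $p(k):=h^2\|L^{-1}\|_{L^2\to L^2}$ satisfies $p(k)\ge ch^2$, $h^2\|L^{-1}\|_{V'\to V}\le Cp(k)$, and
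\[
 c\,p(k)\le\|(\pm\mathrm ik^2-\cA)^{-1}\|_{L(\cH)}\le C\,p(k).
\]
\end{lemma}

\begin{proof}
For any $k>0$ the operator $L+2$ is coercive, so $L$ is Fredholm of index zero. If $Lu=0$, then $\nabla u=0$ in $\Omega_1$ by \eqref{2-1}, and the equation gives $u=0$ there. Hence $(\Delta+k^2)(\Delta-k^2)u=0$ in $\Omega$, and two applications of unique continuation yield $u=0$.

Applying $L$ to a fixed function in $C_0^\infty(\Omega_2)$ of mean value zero, we see that $p(k)\ge ch^2$. By \eqref{2-1} we have $\|u\|_V\le2\|u\|+\|Lu\|_{V'}$. Therefore $h^2\|L^{-1}\|_{L^2\to V}\le Cp(k)$. As $L$ equals its transpose, the same bound holds from $V'$ to $L^2$, and then from $V'$ to $V$.

The equation $(\mathrm ik^2-\cA)(u,v)=(f,g)$ is equivalent to
\begin{equation}\label{2-2}
 u=-\mathrm ih^2(v+f),\qquad Lv=\mathrm ih^2g-h^4\Delta^2f .
\end{equation}
The last right-hand side has norm at most $Ch^2\|(f,g)\|_\cH$ in $V'$, and $\|\Delta u\|\le\|v\|_V+h^2\|\Delta f\|$. This gives the upper bound, and the choice $f=0$ gives the lower one. If $\partial\Omega=\emptyset$, note that $L1=-1$ and that $L$ preserves the functions of mean value zero. The point $-\mathrm ik^2$ is handled by complex conjugation.
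\end{proof}

\begin{remark}\label{rem:criteria}
We will use three classical results. The semigroup is exponentially stable if and only if $p$ is bounded \cite{Pr}. If $p(k)=O(k^{-2\theta})$ with $0<\theta<1$, it is of Gevrey class $s$ for $t>0$ and every $s>1/\theta$ \cite[Chapter~5]{Tay}. For $\theta>0$, we have $p(k)=O(k^{2\theta})$ if and only if $\|\cT(t)\cA^{-1}\|=O(t^{-1/\theta})$ \cite{BT}.
\end{remark}

\section{A priori estimates in the damped part}

We set $\|u\|_{m,U}:=\sum_{j\le m}h^j\|\nabla^ju\|_U$ and $\|u\|_4:=\|u\|_{4,\Omega_1}+\|u\|_{4,\Omega_2}$. Near $\Gamma$ we use normal coordinates $(s,x')\in(-s_0,s_0)\times\Gamma$ with $s>0$ in $\Omega_2$.

If $u\in V$ and $Lu\in L^2(\Omega)$, then $u_j\in H^4(\Omega_j)$ and
\begin{equation}\label{3-1}
 [\![\partial_s^ju]\!]=0\ \ (j\le2),\qquad [\![\partial_s^3u]\!]=\mathrm i\rho k^2\partial_su\quad\text{on }\Gamma,
\end{equation}
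where $[\![u]\!]:=u_1-u_2$. Conversely, piecewise $H^4$-functions satisfying \eqref{3-1} and the boundary conditions are mapped to $L^2$ by $L$. As in \cite[Section~2]{DK}, one sees this by lifting the jump to a function in $H^4(\Omega_1)$, whose norm is at most $Ck^2\|u\|_{H^2}$, and applying elliptic regularity for $\Delta^2$ in $\Omega$. Since $\|u\|_{2,\Omega}\le C(\|Lu\|+\|u\|)$, the same argument gives
\begin{equation}\label{3-2}
 \|u\|_4\le C(\|Lu\|+\|u\|).
\end{equation}
The next result says that the dissipation controls the full norm in the damped part.

\begin{proposition}\label{prop:damped}
For every $N$ there is $C_N$ such that, for large $k$ and all $u\in V$ with $F:=Lu\in L^2(\Omega)$,
\[
 \|u\|_{4,\Omega_1}^2\le C_N\big(\|F\|\,\|u\|+\|F\|^2+h^N\|u\|^2\big).
\]
\end{proposition}

\begin{proof}
Set $X:=\|u\|_{4,\Omega_1}$ and $\delta:=\|h\nabla u\|_{\Omega_1}$. By \eqref{2-1}, $\rho\delta^2\le\|F\|\|u\|$.

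\textbf{(i)} \textit{High tangential frequencies.}
Consider operators $Q=\chi_1(s)\big(1-\chi_2(-h^2\Delta_\Gamma)\big)$, where $\chi_1\in C_0^\infty(-s_0,s_0)$ equals $1$ near $0$ and $\chi_2\in C_0^\infty(\R)$ equals $1$ near $[0,R]$. We fix $R$ so large that $\|h\nabla v\|^2\ge2\|v\|^2$ for $v=Qu$. Then $\|h^2\Delta v\|\ge2\|v\|$, and \eqref{2-1} gives $\|v\|\le\|Lv\|$. As $Q$ preserves \eqref{3-1}, we obtain from \eqref{3-2} and the tangential semiclassical calculus that
\[
 \|Qu\|_4\le C\|LQu\|\le C\|F\|+Ch\|\tilde Qu\|_4+O(h^\infty)\|u\|_4 .
\]
Here $\tilde Q$ is an operator of the same kind whose two cut-off factors equal $1$ near the supports of those of $Q$. Iteration yields $\|Qu\|_4\le C_N(\|F\|+h^N\|u\|)$.

\textbf{(ii)} \textit{Elliptic estimate in $\Omega_1$.}
The estimate for $\Delta^2$ in $\Omega_1$ with Dirichlet data on $\Gamma$ gives
\[
 X\le C\big(\|F\|+\|u\|_{2,\Omega_1}+h^4\|u\|_{H^{7/2}(\Gamma)}+h^4\|\partial_su\|_{H^{5/2}(\Gamma)}\big).
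\]
We split the traces with $\chi_2(-h^2\Delta_\Gamma)$. The high frequencies contribute at most $C\|Qu\|_4$. The low ones contribute at most $Ch^{1/2}(\|u\|_\Gamma+\|h\partial_su\|_\Gamma)\le C\|u\|_{2,\Omega_1}$. By interpolation,
\begin{equation}\label{3-3}
 X\le C_N\big(\|u\|_{\Omega_1}+\|F\|+h^N\|u\|\big).
\end{equation}

\textbf{(iii)} \textit{Estimate of $\|u\|_{\Omega_1}$.}
We multiply $u=h^4\Delta^2u-\mathrm i\rho h^2\Delta u-F$ by $\bar u$ and integrate by parts once in $\Omega_1$. This gives
\[
 \|u\|_{\Omega_1}^2\le CX\big(\delta+\|F\|+h^{1/2}\|u\|_\Gamma\big),
\]
and $h\|u\|_\Gamma^2\le CX(\delta+hX)$ by the multiplicative trace inequality. Therefore $\|u\|_{\Omega_1}\le(\epsilon+Ch^{1/4})X+C_\epsilon(\delta+\|F\|)$ for every $\epsilon>0$. Inserting this into \eqref{3-3} finishes the proof.
\end{proof}

From now on we write
\[
 P_k:=\Delta+k^2,\qquad \cZ:=\{z\in H^2(\Omega_2):z=0\text{ on }\Sigma_2\},\qquad
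 [z]:=k\|z\|_\Gamma+\|\nabla z\|_\Gamma .
\]
For $f\in L^2(\Omega)$ and $u:=h^2L^{-1}f$, we call $z:=(1-h^2\Delta)u_2$ the \emph{Helmholtz component} belonging to $f$.

\begin{corollary}\label{cor:helm}
We have $z\in\cZ$, $P_kz=-f$ in $\Omega_2$, and $\|z\|\le C(\|u\|+h^2\|f\|)$. For every $N$ and large $k$,
\[
 [z]\le C_Nk^{1/2}Y,\quad \|u\|\le\|z\|+C_NhY,\quad\text{where }
 Y^2:=\|f\|\,\|u\|+h^2\|f\|^2+h^N\|u\|^2 .
\]
\end{corollary}

\begin{proof}
The first assertions follow from $P_k(1-h^2\Delta)=-k^2L$ in $\Omega_2$, the boundary conditions on $\Sigma_2$, and \eqref{3-2}. Proposition~\ref{prop:damped} gives $X:=\|u\|_{4,\Omega_1}\le C_NhY$. By \eqref{3-1}, the traces of $u_2$ up to order three are determined by those of $u_1$, and the trace theorem yields $[z]\le Ck^{3/2}X$. Finally, $\|u\|\le\|(1-h^2\Delta)u\|_\Omega\le\|z\|+CX$.
\end{proof}

\section{A criterion for exponential stability}

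All upper bounds for $p(k)$ will be derived from an inequality of the form
\begin{equation}\label{Cm}\tag{C$_m$}
 \|z\|\le m\|P_kz\|+(m/k)^{1/2}[z]\qquad(z\in\cZ).
\end{equation}

\begin{lemma}\label{lem:Cm}
Let $N>0$. If $k$ is large and \eqref{Cm} holds with some $m\in[k^{-2},k^N]$, then $p(k)\le C_Nm$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$ and $u=h^2L^{-1}f$. Corollary~\ref{cor:helm} with $N+1$ in place of $N$ yields
\[
 \|u\|\le m+Cm^{1/2}Y\le Cm+Cm^{1/2}\|u\|^{1/2}+Ch^{1/2}\|u\|.\qedhere
\]
\end{proof}

For $\phi\in L^2(\Omega_2)$, consider the impedance problem
\begin{equation}\label{4-1}
 P_k\zeta=\phi\ \text{ in }\Omega_2,\qquad \partial_\nu\zeta+\mathrm ik\zeta=0\ \text{ on }\Gamma,\qquad \zeta=0\ \text{ on }\Sigma_2 .
\end{equation}
This is the stationary form of the wave equation in $\Omega_2$ with boundary damping on $\Gamma$. Multiplication by $\bar\zeta$ shows that $k\|\zeta\|_\Gamma^2\le\|\phi\|\|\zeta\|$. As every component of $\Omega_2$ borders on $\Gamma$, unique continuation and the Fredholm alternative give a unique solution $\zeta\in\cZ$. Let $\kappa(k)$ be the norm of $\phi\mapsto\zeta$ in $L^2(\Omega_2)$. As for $p$, we have $\kappa(k)\ge ck^{-2}$.

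\begin{theorem}\label{thm:criterion}
For every $N>0$ there is $C_N$ such that, for large $k$,
\[
 C_N^{-1}\min\{\kappa(k),k^N\}\le\min\{p(k),k^N\}\le C_N\min\{\kappa(k),k^N\}.
\]
In particular, $(\cT(t))_{t\ge0}$ is exponentially stable if and only if $\limsup_{k\to\infty}\kappa(k)<\infty$. This property does not depend on $\rho$ or on the boundary conditions on $\Sigma_1$.
\end{theorem}

\begin{proof}
If $\zeta$ solves \eqref{4-1} and $z\in\cZ$, Green's formula gives
\begin{equation}\label{4-2}
 \Big|\int_{\Omega_2}(z\phi-\zeta P_kz)\,dx\Big|\le\|\zeta\|_\Gamma[z]\le\big(\|\phi\|\,\|\zeta\|/k\big)^{1/2}[z].
\end{equation}
The choice $\phi=\bar z$ shows that \eqref{Cm} holds with $m=\kappa(k)$. By Lemma~\ref{lem:Cm}, $p(k)\le C_N\kappa(k)$ whenever $\kappa(k)\le k^N$.

Conversely, assume $p:=p(k)\le k^N$. Given $\phi$ and $\zeta$, let $z$ be the Helmholtz component belonging to $f=\one_{\Omega_2}\bar\zeta$. Corollary~\ref{cor:helm} and $p\ge ch^2$ give $\|z\|\le Cp\|\zeta\|$ and $[z]\le C(kp)^{1/2}\|\zeta\|$. So \eqref{4-2} implies
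\[
 \|\zeta\|^2\le Cp\|\phi\|\,\|\zeta\|+C(p\|\phi\|)^{1/2}\|\zeta\|^{3/2},
\]
and therefore $\kappa(k)\le C_Np$.
\end{proof}

\section{Exponential stability under weak geometric control}

In this section we assume $\Sigma_2=\emptyset$. We embed a neighbourhood of $\overline{\Omega_2}$ isometrically into a closed manifold $M$, taking $M=\Omega$ if $\partial\Omega=\emptyset$. We fix $d\in C^\infty(M)$ which is positive exactly on $\Omega_2$ and equals $s$ near $\Gamma$.

For $z\in\cZ$, let $w$ be its extension to $M$ by zero. By Green's formula,
\begin{equation}\label{5-1}
 P_kw=\one_{\Omega_2}P_kz+g,\qquad
 \langle g,\phi\rangle=\int_\Gamma(z\,\partial_\nu\bar\phi-\bar\phi\,\partial_\nu z)\,dS ,
\end{equation}
so that $|\langle g,\phi\rangle|\le k^{-1}[z][\phi]$. Let $\Pi_j$, $j\ge1$, and $\Pi^\flat$ be the spectral projections of $\sqrt{-\Delta}$ on $M$ for the intervals $[j-1,j)$ and $[k-1,k+1]$, respectively. We set
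\[
 w^\flat:=\Pi^\flat w,\qquad \eta:=k^{-1}\|P_kz\|+k^{-3/4}[z].
\]

\begin{lemma}\label{lem:trace}
a) For $\phi\in H^2(M)$ we have $[\phi]\le Ck^{5/4}(\|\phi\|+k^{-1}\|P_k\phi\|)$.

b) We have $\|\Pi_jg\|\le Cj^{1/4}(1+j/k)[z]$ and $\|w-w^\flat\|+k^{-1}\|P_kw^\flat\|\le C\eta$.
\end{lemma}

\begin{proof}
We use the restriction theorem $\|\Pi_j\phi\|_\Gamma\le Cj^{1/4}\|\Pi_j\phi\|$ for spectral clusters, see \cite{BGT} and \cite{Tacy}. Outside $[k-1,k+1]$, the modulus of $P_k$ on the range of $\Pi_j$ is at least $c(k+j)\langle j-k\rangle$. Moreover, $\sum_jj^{1/2}\langle j-k\rangle^{-2}\le Ck^{1/2}$. So the Cauchy--Schwarz inequality gives
\[
 \|\phi\|_\Gamma\le Ck^{1/4}(\|\phi\|+k^{-1}\|P_k\phi\|).
\]
We apply this with $k=j$ to $X\Pi_j\phi$, where $X$ is a smooth vector field. Since the commutator of $\Delta$ and $X$ has order two, we obtain $\|\nabla\Pi_j\phi\|_\Gamma\le Cj^{5/4}\|\Pi_j\phi\|$. Hence $[\Pi_j\phi]\le C(k+j)j^{1/4}\|\Pi_j\phi\|$. By duality, this is the bound for $\Pi_jg$. The remaining assertions follow by the same summation over $j$.
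\end{proof}

The next lemma shows that $z$ is small in a layer whose width is an arbitrary multiple of $k^{-2/3}$, the usual scale of diffraction at a smooth boundary.

\begin{lemma}\label{lem:layer}
For every $\Lambda\ge1$ there is $C_\Lambda$ such that, for large $k$ and $z\in\cZ$,
\[
 \|z\|_{\{0<d<2\Lambda k^{-2/3}\}}\le C_\Lambda k^{1/24}\big(k^{-1}[z]+k^{-4/3}\|P_kz\|+k^{-1}\|z\|\big).
\]
\end{lemma}

\begin{proof}
By density we may take $z$ smooth. Let $J(s,x')\,ds\,dx'$ be the volume element near $\Gamma$. Then $J^{1/2}\Delta J^{-1/2}=\partial_s^2-R(s)$, where $R(s)$ is a smooth family of symmetric elliptic second-order operators in $L^2(\Gamma)$ with positive principal symbol. We set
\[
 \ell:=192\Lambda k^{-2/3},\qquad \sigma:=\log k,\qquad \varphi(s):=\sigma(2-s/\ell)^2,\qquad
 v:=e^\varphi\chi(s/\ell)J^{1/2}z,
\]
where $\chi=1$ on $[0,\frac12]$ and $\chi=0$ near $[1,\infty)$. In the following, norms refer to $L^2((0,\ell)\times\Gamma)$. We have $e^\varphi(\partial_s^2-R+k^2)e^{-\varphi}=S+A$ with
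\[
 S:=\partial_s^2+\varphi'^2-R+k^2,\qquad A:=-2\varphi'\partial_s-\varphi''.
\]
Note that $2\sigma/\ell\le|\varphi'|\le4\sigma/\ell\le k$ and $\varphi''=2\sigma/\ell^2$. Integration by parts gives
\[
 2\Re\langle Sv,Av\rangle=4\varphi''\big(\|\partial_sv\|^2+\|\varphi'v\|^2\big)-2\langle\varphi'R'v,v\rangle+\mathcal B,
\]
where the boundary terms at $s=0$ satisfy $|\mathcal B|\le C\sigma\ell^{-1}e^{8\sigma}[z]^2$. Computing $\langle Sv,v\rangle$, we get
\[
 \|\nabla_{x'}v\|^2\le C\big(\|Sv\|\,\|v\|+k^2\|v\|^2+e^{8\sigma}[z]^2\big).
\]
As $k^2=(192\Lambda)^3\ell^{-3}$, it follows that
\[
 2|\langle\varphi'R'v,v\rangle|\le\|Sv\|^2+C_\Lambda(\sigma\ell^{-4}+\sigma^2\ell^{-2})\|v\|^2+C\sigma\ell^{-1}e^{8\sigma}[z]^2 .
\]
For large $k$, the middle term is absorbed by $4\varphi''\|\varphi'v\|^2\ge32\sigma^3\ell^{-4}\|v\|^2$. Therefore
\begin{equation}\label{5-2}
 \|v\|\le C\ell^2\|(S+A)v\|+C\ell^{3/2}e^{4\sigma}[z].
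\end{equation}
On the support of $\chi'(s/\ell)$ we have $\varphi\le9\sigma/4$, and so
\[
 \ell^2\|(S+A)v\|\le Ce^{4\sigma}\big(\ell^2\|P_kz\|+k^{-7/4}(\ell\|\nabla z\|+\|z\|)\big).
\]
By Green's formula, $\|\nabla z\|^2\le2k^2\|z\|^2+k^{-2}\|P_kz\|^2+k^{-1}[z]^2$. Finally, $\varphi\ge(4-\frac1{24})\sigma$ for $s\le\ell/96=2\Lambda k^{-2/3}$. Now the assertion follows from \eqref{5-2}.
\end{proof}

For the rest of this section we assume \eqref{W} and set
\[
 T:=2T_0,\qquad r:=h^{1/3}.
\]
We use the standard semiclassical calculus on $M$, in particular Egorov's theorem and the sharp G{\aa}rding inequality, see \cite{Zw} or \cite[Appendix~E]{DZ}. Choose $\chi\in C_0^\infty(\R;[0,1])$ with $\chi=1$ on $[\frac14,4]$ and define
\[
 H:=\tfrac12\chi(-h^2\Delta)(-h^2\Delta-1),\qquad U(t):=e^{-\mathrm itH/h},\qquad D_t:=U(-t)\,d\,U(t).
\]
Uniformly in $t\in[0,T]$, $D_t$ is a pseudodifferential operator of order zero. Its principal symbol $d_t$ is the pull-back of $d$ under the Hamiltonian flow of $H$. For $\frac12<|\xi|<2$ this is the geodesic flow with speed $|\xi|$, and thus \eqref{W} gives
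\begin{equation}\label{5-3}
 \min_{0\le t\le T}d_t(x,\xi)\le0\qquad(\tfrac12<|\xi|<2).
\end{equation}

Next we introduce global coordinates in phase space. Let $\chi_0\in C_0^\infty((\frac14,4);[0,1])$ be equal to $1$ near $1$, let $e\colon T^*M\to\R^{q-1}$ be a smooth embedding, and put
\[
 \iota:=\chi_0(|\xi|^2)\,(1,e)\in C_0^\infty(T^*M;\R^q).
\]
Then $\iota$ is an embedding of the open set $\{\iota_1>0\}$. Let $Z=(Z_1,\dots,Z_q)$ be self-adjoint compactly microlocalized operators with principal symbol $\iota$, where $Z_1=\chi_0(-h^2\Delta)$. For $y\in\R^q$ we define a Hilbert norm on $L^2(M)$ by
\[
 N_y(\phi)^2:=\|\phi\|^2+r^{-2}\sum_{j=1}^q\|(Z_j-y_j)\phi\|^2 .
\]

\begin{lemma}\label{lem:ehrenfest}
There is $F\in C_0^\infty([0,T]\times\R^q)$ with $\min_tF_t(y)\le0$ for all $y\in\R^q$ such that
\begin{align}
 \langle(D_t-F_t(y))\phi,\phi\rangle&\le\nabla F_t(y)\cdot\langle(Z-y)\phi,\phi\rangle+Cr^2N_y(\phi)^2,\label{5-4}\\
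 \|(D_t-F_t(y))\phi\|&\le CrN_y(\phi),\label{5-5}
\end{align}
uniformly for $t\in[0,T]$ and for $y$ in bounded subsets of $\{y_1\ge\frac12\}$.
\end{lemma}

\begin{proof}
Let $K:=\{\iota_1\ge\frac14\}$. We extend $d_t\circ\iota^{-1}$ to a tubular neighbourhood of $\iota(\{\iota_1>0\})$, constant along the fibres, and multiply by a non-negative compactly supported cut-off function which equals $1$ on $\iota(K)$. The result $F_t$ satisfies $\min_tF_t\le0$ by \eqref{5-3}, and $d_t=F_t\circ\iota$ on $K$. On all of $T^*M$ we have
\[
 d_t-F_t(y)\le\nabla F_t(y)\cdot(\iota-y)+C|\iota-y|^2,\qquad (d_t-F_t(y))^2\le C|\iota-y|^2 .
\]
On $K$ this is Taylor's formula, and outside $K$ we have $|\iota-y|\ge\frac14$ while all terms are bounded. Now apply the sharp G{\aa}rding inequality and use $h\le r^2$.
\end{proof}

To localize at scale $r$ we use von Neumann's model of an approximate joint measurement. Fix $\beta\in C_0^\infty(\R^q)$ with $\|\beta\|=1$ and support in the unit ball, and set
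\[
 G(\omega):=e^{\mathrm i\omega\cdot Z/r},\qquad
 (\cW\phi)(y):=(2\pi r)^{-q/2}\int_{\R^q}e^{-\mathrm i\omega\cdot y/r}\beta(\omega)\,G(\omega)\phi\,d\omega .
\]
As $G(\omega)$ is unitary, $\cW\colon L^2(M)\to L^2(\R^q;L^2(M))$ is an isometry. For $\Lambda\ge1$, let
\[
 \Theta_t:=\one_{(-\infty,\Lambda r^2)}(D_t)=U(-t)\one_{\{d<\Lambda r^2\}}U(t).
\]

\begin{lemma}\label{lem:measure}
a) For $\phi\in L^2(M)$,
\[
 \int N_y(\cW\phi(y))^2\,dy\le C_0\|\phi\|^2,\qquad
 \|(1-Z_1)\cW\phi\|\le\|(1-Z_1)\phi\|+Cr^2\|\phi\| .
\]

b) There is $\Lambda_0$ such that for each $\Lambda\ge\Lambda_0$, large $k$, and $t\in[0,T]$,
\[
 \|\Theta_t\cW U(-t)\phi\|\le h^2\|\phi\|\qquad\text{if }\phi=0\text{ on }\{d<2\Lambda r^2\}.
\]
\end{lemma}

\begin{proof}
a) We have $Z_iZ_j-Z_jZ_i=O(h)$, and therefore $Z_jG(\omega)-G(\omega)Z_j=O(h/r)=O(r^2)$ for $|\omega|\le1$. This proves the second estimate. It also shows that
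\[
 -\mathrm ir\partial_{\omega_j}G(\omega)=\int_0^1G(\theta\omega)Z_jG((1-\theta)\omega)\,d\theta=Z_jG(\omega)+O(r^2).
\]
Now $(Z_j-y_j)\cW\phi$ is the Fourier transform of $(Z_j+\mathrm ir\partial_{\omega_j})(\beta G\phi)$, whose norm is $O(r)\|\phi\|$. Plancherel's theorem gives the first estimate.

b) We use exponential weights in the manner of Combes and Thomas. For $|\omega|\le1$ let $B:=r^{-1}U(t)(\omega\cdot Z)U(-t)$. It suffices to show $\|e^{\mathrm iB}\phi\|_{\{d<\Lambda r^2\}}\le h^2\|\phi\|$. By Egorov's theorem, the kernel of $B$ satisfies
\[
 |B(x,\tilde x)|\le C_Nr^{-1}h^{-n}\big(1+\operatorname{dist}(x,\tilde x)/h\big)^{-N}\quad\text{for all }N .
\]
Let $\sigma:=4\log k$. Let $\vartheta$ be equal to $\sigma$ on $\{d\le\Lambda r^2\}$, equal to $0$ on $\{d\ge2\Lambda r^2\}$, and affine in $d$ in between. If $\operatorname{dist}(x,\tilde x)\le h^{3/4}$, then
\[
 |e^{\vartheta(x)-\vartheta(\tilde x)}-1|\le C\sigma(\Lambda r^2)^{-1}\operatorname{dist}(x,\tilde x).
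\]
Otherwise, the left-hand side is at most $k^4$ and the kernel is $O(h^\infty)$. By Schur's test and $h=r^3$,
\[
 \|e^\vartheta Be^{-\vartheta}-B\|\le C\sigma/\Lambda+O(h^\infty)\le\sigma/2
\]
for large $\Lambda$. Since $B$ is self-adjoint, $\|e^\vartheta e^{\mathrm iB}e^{-\vartheta}\|\le e^{\sigma/2}$. As $e^\vartheta\phi=\phi$, we get $\|e^{\mathrm iB}\phi\|_{\{d<\Lambda r^2\}}\le e^{-\sigma/2}\|\phi\|=h^2\|\phi\|$.
\end{proof}

We can now prove the key estimate.

\begin{proposition}\label{prop:key}
Assume \eqref{W} and let $0<\epsilon<\frac1{12}$. If $k$ is large, there is no $z\in\cZ$ with
\begin{equation}\label{5-6}
 \|z\|=1,\qquad \|P_kz\|\le k^{1/6},\qquad [z]\le k^{7/12-\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that such $z$ exist for a sequence $k\to\infty$. Then $\eta\le2k^{-1/6-\epsilon}$. We fix $\Lambda\ge\Lambda_0$, to be chosen at the end. The constants $C$ do not depend on $\Lambda$, while the terms $o(\cdot)$ may.

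Let $\mathcal G\subset[0,T]$ be a grid of at most $C/r$ points which contains $0$ and $T$ and has mesh size at most $r$. Write $w=w'+w''$ with $w'':=\one_{\{d<2\Lambda r^2\}}w$. For every $t$,
\begin{equation}\label{5-7}
 w=U(-t)w'+e_t,\qquad e_t:=(1-U(-t))w+U(-t)w''.
\end{equation}

\textbf{(i)} \textit{A maximal estimate for the error.} We claim that
\begin{equation}\label{5-8}
 \int\max_{t\in\mathcal G}N_y(\cW e_t(y))^2\,dy=o(r).
\end{equation}
By Lemma~\ref{lem:layer}, $\|w''\|\le C_\Lambda k^{-3/8}$. Replacing the maximum by a sum and using Lemma~\ref{lem:measure}~a), we see that $U(-t)w''$ contributes at most $C_\Lambda r^{-1}k^{-3/4}=o(r)$.

For the other term let $\alpha:=(1+\epsilon)/2$, and let $\chi_T\in C_0^\infty(\R)$ be equal to $1$ on $[0,T]$. The embedding $H^\alpha(\R)\subset L^\infty(\R)$ holds for functions with values in any Hilbert space, with the same constant. We use it with the norm $N_y$ and integrate over $y$. By Lemma~\ref{lem:measure}~a), the contribution of $(1-U(-t))w$ is at most
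\[
 C\|\chi_T(t)(1-U(-t))w\|_{H^\alpha(\R;L^2(M))}^2\le C\|\mu(H/h)w\|^2,\qquad \mu(\tau):=\min\{|\tau|,|\tau|^\alpha\}.
\]
Here we used the spectral theorem and $\|\chi_T(t)(1-e^{\mathrm it\tau})\|_{H^\alpha}\le C\mu(\tau)$. We have $|H/h|\le k^{-1}|P_k|$, and $H\Pi_j=0$ for $j>Ck$. So \eqref{5-1} and Lemma~\ref{lem:trace}~b) give
\[
 \|\mu(H/h)w\|^2\le Ck^{-2}\sum_{j\le Ck}\langle j-k\rangle^{2\alpha-2}\|\Pi_jP_kw\|^2\le Ck^\epsilon\eta^2=O(k^{-1/3-\epsilon}).
\]
This proves \eqref{5-8}.

\textbf{(ii)} \textit{Choice of a wave packet.} Set
\[
 \psi(y):=\cW w(y),\qquad \tilde e_t(y):=\cW e_t(y),\qquad b_t(y):=\Theta_t\cW U(-t)w'(y).
\]
By \eqref{5-7}, $\Theta_t\psi=\Theta_t\tilde e_t+b_t$. Lemma~\ref{lem:trace}~b) shows that $\|(1-Z_1)w\|\le\|w-w^\flat\|=o(1)$. Hence, by Lemma~\ref{lem:measure} and \eqref{5-8}, the integral over $y$ of
\[
 \frac{N_y(\psi)^2}{2C_0}+4\|(1-Z_1)\psi\|^2+r^{-1}\max_{t\in\mathcal G}N_y(\tilde e_t)^2+h^{-2}\max_{t\in\mathcal G}\|b_t\|^2
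\]
is at most $\frac12+o(1)$, whereas $\int\|\psi\|^2dy=1$. We fix a point $y$ at which this expression is smaller than $\|\psi\|^2$, and we divide $\psi$, $\tilde e_t$ and $b_t$ by $\|\psi\|$. Then, for all $t\in\mathcal G$,
\begin{equation}\label{5-9}
 \|\psi\|=1,\quad N_y(\psi)\le C,\quad \|(1-Z_1)\psi\|\le\tfrac12,\quad N_y(\tilde e_t)\le r^{1/2},\quad \|b_t\|\le h .
\end{equation}

\textbf{(iii)} \textit{The barycentre.} Let $\bar y:=\langle Z\psi,\psi\rangle\in\R^q$. Then $|\bar y|\le C$, $\bar y_1\ge\frac12$ and $|\bar y-y|\le Cr$, so that $N_{\bar y}\le CN_y$. The function $t\mapsto F_t(\bar y)$ has a bounded second derivative and a non-positive minimum, which is attained at an end point or at a critical point. Hence there is $t\in\mathcal G$ with $F_t(\bar y)\le Cr^2$. For this $t$, put $A:=D_t-F_t(\bar y)$. By the choice of $\bar y$, the linear term in \eqref{5-4} vanishes, and so
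\begin{equation}\label{5-10}
 \langle A\psi,\psi\rangle\le Cr^2 .
\end{equation}
On the other hand, $A$ commutes with $\Theta_t$, and $A\ge(\Lambda-C)r^2$ on the range of $1-\Theta_t$. From \eqref{5-5} and \eqref{5-9} we get
\[
 \|\Theta_t\psi\|\le2r^{1/2},\qquad \|A\Theta_t\psi\|\le\|A\tilde e_t\|+Ch\le Cr^{3/2}.
\]
Therefore, for large $\Lambda$,
\[
 \langle A\psi,\psi\rangle\ge(\Lambda-C)r^2(1-4r)-Cr^2 .
\]
If $\Lambda$ was chosen large enough, this contradicts \eqref{5-10}.
\end{proof}

\begin{theorem}\label{thm:weak}
Assume \eqref{W}. Then, for every $\epsilon>0$,
\[
 \|(\mathrm i\lambda-\cA)^{-1}\|_{L(\cH)}\le C_\epsilon(1+|\lambda|)^{-1/12+\epsilon}\qquad(\lambda\in\R).
\]
The semigroup $(\cT(t))_{t\ge0}$ is exponentially stable and of Gevrey class $s$ for every $s>12$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}, \eqref{Cm} holds with $m=k^{-1/6+2\epsilon}$ for large $k$. Apply Lemma~\ref{lem:Cm}, Lemma~\ref{lem:scalar} and Remark~\ref{rem:criteria}.
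\end{proof}

\begin{remark}
a) Proposition~\ref{prop:key} gives the lower bound $\|\partial_\nu z\|_\Gamma\ge k^{7/12-\epsilon}\|z\|$ for high-frequency Dirichlet eigenfunctions of $\Omega_2$ under \eqref{W}. Hassell and Tao \cite{HT} obtained the lower bound $ck\|z\|$ in the absence of trapped geodesics and noted that it fails for the hemisphere. There, $z=x_3(x_1+\mathrm ix_2)^l$ satisfies $[z]\le Ck^{3/4}\|z\|$. By Theorem~\ref{thm:criterion} and its proof, the exponent $\frac1{12}$ in Theorem~\ref{thm:weak} therefore cannot be raised beyond $\frac14$. We do not know its best value.

b) Theorem~\ref{thm:weak} is false for the viscous damping $a\partial_tu$. On the sphere $S^2$, with latitude $\theta$ and longitude $\varphi$, let $\Omega_1=\{10\,\theta>1-\cos3\varphi\}$. Every great circle has a point with $\theta\ge0$ at one of the longitudes $0,\pm2\pi/3$, so \eqref{W} holds. But the equator meets $\overline{\Omega_1}$ in three points only, and hence the $L^2(\Omega_1)$-norms of the normalized eigenfunctions $c_l(x_1+\mathrm ix_2)^l$ tend to zero.
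\end{remark}

\section{Surfaces of constant curvature and rectangular plates}

We begin with situations in which even \eqref{W} is not needed. As in the black box approach of \cite{BZ}, the dynamics enters only through a known estimate for the Helmholtz equation.

\begin{proposition}\label{prop:anosov}
Let $\Omega$ be a closed surface with Anosov geodesic flow, for instance of negative curvature. Then $p(k)\le Ck^{-1/2}\log^2k$ for large $k$, for every damped part $\Omega_1$.
\end{proposition}

\begin{proof}
By \cite[Theorem~2]{DJN}, which extends \cite{DJ}, we have
\[
 \|\phi\|\le C\|\phi\|_{\Omega_1}+Ck^{-1}\log k\,\|P_k\phi\|\qquad(\phi\in H^2(\Omega))
\]
for large $k$. We take $\phi=w^\flat$. As $w=0$ in $\Omega_1$, Lemma~\ref{lem:trace}~b) yields $\|z\|\le C\eta\log k$. This implies \eqref{Cm} with $m=Ck^{-1/2}\log^2k$.
\end{proof}

\begin{remark}
The same bound holds for a Euclidean plate with two disjoint hinged holes of positive curvature, if $\Omega_1$ is a collar of the outer boundary. Here a periodic ray stays away from $\overline{\Omega_1}$. By \cite[Section~4]{Bu}, the outgoing Dirichlet resolvent of the exterior of the holes is $O(k^{-1}\log k)$ between compactly supported cut-offs. Given $z\in\cZ$, let $\phi$ be the outgoing solution of $P_k\phi=\one_{\Omega_2}\bar z$. Lemma~\ref{lem:trace}~a), applied after a cut-off near $\Gamma$, gives $[\phi]\le Ck^{1/4}\log k\,\|z\|$. Green's formula then yields
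\[
 \|z\|^2\le\|\phi\|_{\Omega_2}\|P_kz\|+k^{-1}[z][\phi]\le C\eta\log k\,\|z\| .
\]
\end{remark}

Next, let $\Omega=\T$ be a flat two-dimensional torus. Given a closed geodesic, we may assume that it has length $2\pi$, since rescaling space and time does not change $\rho$. We then lift all sets and functions to the covering cylinder $\R_x\times(\R/2\pi\mathbb Z)_y$, in which the parallel closed geodesics are the circles $\{x=\text{const}\}$.

Suppose that $\{x=0\}$ avoids $\Omega_1$ and contains a point $(0,y_+)$ of $\overline{\Omega_1}$. Then $\Gamma$ is tangent to $\{x=0\}$ at this point, and $\Omega_1$ lies locally on one side of this circle. If the point is a limit of points of $\overline{\Omega_1}\cap\{x>0\}$, it follows that
\begin{equation}\label{6-1}
 (0,c)\times\{y_+\}\subset\Omega_1\quad\text{for some }c>0 .
\end{equation}

\begin{lemma}\label{lem:geom}
If every closed geodesic of $\T$ meets $\overline{\Omega_1}$, then \eqref{W} holds.
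\end{lemma}

\begin{proof}
Otherwise, a sequence of longer and longer segments in $\Omega_2$ converges locally to a complete geodesic which avoids $\Omega_1$. This geodesic is not dense, so it is closed, say $\{x=0\}$. All circles $\{x=\pm1/j\}$ meet $\overline{\Omega_1}$. Hence \eqref{6-1} holds for some $y_+$, and likewise $(-c,0)\times\{y_-\}\subset\Omega_1$ for some $y_-\in[y_+,y_++2\pi]$. The approximating segments are graphs of affine functions $x(y)$ which tend to zero locally uniformly. Eventually these are negative at $y_+$ and $y_++2\pi$ and positive at $y_-$, which is impossible.
\end{proof}

Now assume that some closed geodesic avoids $\overline{\Omega_1}$. It lies in a maximal open strip $S=\{-b<x<0\}\subset\Omega_2$ of parallel geodesics, and both edges of $S$ meet $\overline{\Omega_1}$. For $l\in\mathbb N$ we set
\[
 \varphi(x):=\sin(2\pi x/b),\qquad \mu:=(2\pi/b)^2,\qquad k^2:=l^2+\mu,\qquad \Phi_l:=\one_S\varphi(x)e^{\mathrm ily}.
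\]
The following result expresses that the damped part acts on these waves as a reflecting wall, even if it touches each edge in a single point.

\begin{proposition}\label{prop:strip}
If $f=f_l$ and $h^2L^{-1}f$ are bounded in $L^2(\T)$ as $l\to\infty$, then $\langle f,\Phi_l\rangle\to0$.
\end{proposition}

\begin{proof}
Let $z$ be the Helmholtz component belonging to $f$, and let $w$ be its extension by zero. By Corollary~\ref{cor:helm}, $\|w\|\le C$ and $[z]\le Ck^{1/2}$. Define
\[
 w_j(x):=\frac1{2\pi}\int_0^{2\pi}w(x,y)e^{-\mathrm i(l+j)y}\,dy\qquad(j\in\mathbb Z),
\]
and define $f_j$ in the same way from $\one_{\Omega_2}f$. By \eqref{5-1},
\begin{equation}\label{6-2}
 w_j''+\mu_jw_j=-f_j+\alpha_j+\beta_j',\qquad \mu_j:=\mu-2lj-j^2,
\end{equation}
with measures $\alpha_j,\beta_j$ on $\R$. Let $|\Gamma_I|$ be the length of the part of $\Gamma$ over a Borel set $I$ in a fixed bounded interval. For $|j|\le l$, the Cauchy--Schwarz inequality gives
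\begin{equation}\label{6-3}
 |\alpha_j|(I)\le Ck^{1/2}|\Gamma_I|^{1/2},\qquad |\beta_j|(I)\le Ck^{-1/2}|\Gamma_I|^{1/2}.
\end{equation}
Both measures vanish on $(-b,0)$, and therefore
\[
 \langle f,\Phi_l\rangle=2\pi\big(w_0(0-)\varphi'(0)-w_0(-b+)\varphi'(-b)\big).
\]
By symmetry, it suffices to show that $w_0(0-)\to0$. We may assume \eqref{6-1} with $y_+=0$.

Fix $R\ge1$, and let $\delta:=Rk^{-1/2}$. The sets $(0,2\delta]$ decrease to the empty set, so $|\Gamma_{(0,2\delta]}|\to0$. Choose $\psi\in C_0^\infty(1,2)$ with $\int\psi=1$ and $\int x\psi=0$, and put $\psi_\delta(x):=\delta^{-1}\psi(x/\delta)$.

\textbf{(i)} \textit{Crossing the edge.} Integrating \eqref{6-2} twice for $j=0$ and using \eqref{6-3}, we obtain for $0<x<2\delta$
\[
 w_0(x)=w_0(0-)+c_lx+O\big(k^{-1/2}+\delta+\delta k^{1/2}|\Gamma_{(0,2\delta]}|^{1/2}\big).
\]
Here $c_l=w_0'(0-)+\alpha_0(\{0\})$ is independent of $x$. By the choice of $\psi$,
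\begin{equation}\label{6-4}
 w_0(0-)=\int w_0\psi_\delta\,dx+o(1).
\end{equation}

\textbf{(ii)} \textit{The other modes.} For $0<|j|\le l$ and large $l$ we have $|\mu_j|\ge l|j|/2$. Hence $\partial_x^2+\mu_j$ has a fundamental solution which is bounded by $C(k|j|)^{-1/2}$ and whose derivative is bounded by $1$. By \eqref{6-3}, its convolution with the right-hand side of \eqref{6-2}, restricted to $(-2,2)$, is bounded by $C|j|^{-1/2}$. The difference between $w_j$ and this convolution is a linear combination of $e^{\pm\mathrm i\sqrt{\mu_j}x}$ on $(-2,2)$. The supremum of such a function over $(-1,1)$ is bounded by its $L^2(-2,2)$-norm, uniformly in $|\mu_j|\ge1$. Thus $\|w_j\|_{L^\infty(-1,1)}\le C(\|w_j\|_{(-2,2)}+|j|^{-1/2})$, and
\begin{equation}\label{6-5}
 \sum_{0<|j|\le l}|j|^{-1}\|w_j\|_{L^\infty(-1,1)}\le C .
\end{equation}

\textbf{(iii)} \textit{A test function with a jump.} Let $\Psi:=\psi_\delta(x)(y-\pi)e^{-\mathrm ily}$ for $0<y<2\pi$. By \eqref{6-1}, its jump lies inside $\Omega_1$, so $\Psi$ is smooth near $\overline{\Omega_2}$. There,
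\[
 P_k\Psi=\big(-2\mathrm il\psi_\delta+(\psi_\delta''+\mu\psi_\delta)(y-\pi)\big)e^{-\mathrm ily}.
\]
Green's formula gives
\[
 \Big|\int wP_k\Psi\Big|\le C\delta^{-1/2}+C[z]\,\delta^{-1}|\Gamma_{(0,2\delta]}|^{1/2}=o(k).
\]
The function $y-\pi$ has mean value zero, and its other Fourier coefficients have modulus $1/|j|$. Consequently,
\[
 k\Big|\int w_0\psi_\delta\Big|\le C\sum_{j\ne0}|j|^{-1}\Big|\int w_j(\psi_\delta''+\mu\psi_\delta)\Big|+o(k).
\]
By \eqref{6-5}, the terms with $|j|\le l$ contribute at most $C\delta^{-2}=Ck/R^2$. By the Cauchy--Schwarz inequality, the others contribute at most $Cl^{-1/2}\delta^{-5/2}=o(k)$. With \eqref{6-4} we get $\limsup|w_0(0-)|\le CR^{-2}$. Since $R$ is arbitrary, the proof is complete.
\end{proof}

The reduction to one dimension in the next proof follows \cite{BZ}.

\begin{proposition}\label{prop:poly}
On $\T$ we have $p(k)\le Ck$ for every damped part $\Omega_1$. If $\Omega_2=S$ is a strip, then $p(k)\ge ck$ along a sequence $k\to\infty$.
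\end{proposition}

\begin{proof}
We show that $\|z\|\le C(\|P_kz\|+[z])$ for $z\in\cZ$ and large $k$, which implies \eqref{Cm} with $m=Ck$. By Lemma~\ref{lem:trace}~b) and a partition of unity on the circle, it suffices to prove
\begin{equation}\label{6-6}
 \|v\|\le C(\|P_kz\|+[z]+h\|z\|),\qquad v:=\gamma(hD)w^\flat,
\end{equation}
for real $\gamma\in C_0^\infty(\R^2)$ supported sufficiently close to a given unit vector $\theta$.

Let $K\subset\T$ be compact, and assume that all lines through $K$ with direction $\theta$ meet $\Omega_1$. Then the standard propagation estimate \cite[Appendix~E]{DZ} and Lemma~\ref{lem:trace}~b) give
\begin{equation}\label{6-7}
 \|v\|_K\le C\big(\|w^\flat\|_{\Omega_1}+k^{-1}\|P_kw^\flat\|+h\|w^\flat\|\big)\le C(\eta+h\|z\|).
\end{equation}
If the lines with direction $\theta$ are dense, we can take $K=\T$ and obtain \eqref{6-6}.

Otherwise they are closed, and we may assume that $\theta$ is the $y$-direction. Then \eqref{6-7} holds for a strip $K=\{x\in I\}$ of positive width. For $\phi$ supported in a fixed bounded interval, we have
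\[
 \|\phi\|_\R\le C\|\phi''+\tau\phi\|_{H^{-1}(\R)}\quad\text{uniformly in }\tau\in\R .
\]
Indeed, $|\xi^2-\tau|\ge c_\epsilon\langle\xi\rangle$ outside a set of measure $\epsilon$, and $|\hat\phi|\le C\|\phi\|$. Choose $\chi\in C_0^\infty(\R_x)$ such that $\{\chi=1\}$ covers $\T$ and $\chi'$ is supported in two lifts of $K$. Applying the last inequality to the Fourier modes of $\chi v$ in $y$, we get
\[
 \|v\|\le C\|P_k(\chi v)\|_{L^2_yH^{-1}_x}\le C\|v\|_K+C\|(1+\partial_x)^{-1}P_kv\|_\T .
\]
We estimate the last term by duality. For $\phi\in L^2(\T)$ let $\psi:=(1-\partial_x)^{-1}\gamma(hD)\Pi^\flat\phi$. On its Fourier support, $|\xi_2-k|\le1+|\xi_1|$. So $e^{-\mathrm iky}\psi$ and $k^{-1}e^{-\mathrm iky}\nabla\psi$ are locally bounded in $H^1$ by $C\|\phi\|$, and the trace theorem gives $[\psi]\le Ck\|\phi\|$. By \eqref{5-1},
\[
 |\langle(1+\partial_x)^{-1}P_kv,\phi\rangle|=|\langle P_kw,\psi\rangle|\le C(\|P_kz\|+[z])\|\phi\| .
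\]
This proves \eqref{6-6}.

If $\Omega_2=S$, then $P_k\Phi_l=0$ in $\Omega_2$ and $[\Phi_l]\le C$. For the Helmholtz component $z$ belonging to $f=\overline{\Phi_l}$, Green's formula gives $\|\Phi_l\|^2\le k^{-1}[z][\Phi_l]$. Thus $[z]\ge ck$, and Corollary~\ref{cor:helm} implies $\|h^2L^{-1}f\|\ge ck$.
\end{proof}

Finally, consider a rectangle $(0,a_1)\times(0,a_2)$ with hinged sides, and let $\T:=\R^2/(2a_1\mathbb Z\times2a_2\mathbb Z)$. We call a damped region in the rectangle \emph{smooth} if its even extension to $\T$ has a smooth boundary. This includes all smooth patches in the interior. Odd extension identifies the semigroup of the rectangle with the restriction of the semigroup of $\T$ to the functions which are odd in both variables. The closed geodesics of $\T$ fold to the periodic billiard trajectories.

\begin{theorem}\label{thm:class}
Let $\Omega$ be a closed orientable surface of constant curvature, or a hinged rectangle with a smooth damped region.

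a) If the curvature is negative, the semigroup is exponentially stable for every $\Omega_1$, and it is of Gevrey class $s$ for all $s>4$.

b) On the sphere, on a flat torus, and on the rectangle, the semigroup is exponentially stable if and only if every closed geodesic (every periodic billiard trajectory) meets $\overline{\Omega_1}$. In this case it is of Gevrey class $s$ for all $s>12$.

c) On a flat torus and on the rectangle, we have for every $\Omega_1$
\[
 E(t)\le C(1+t)^{-4}\|\cA U_0\|_\cH^2\qquad(t\ge0)
\]
for all initial data $U_0\in D(\cA)$, and the exponent $4$ cannot be improved in general. On the sphere, there is no polynomial decay rate if the condition in b) fails.
\end{theorem}

\begin{proof}
Part a) follows from Proposition~\ref{prop:anosov} and Remark~\ref{rem:criteria}. The condition in b) implies \eqref{W}, trivially on the sphere and by Lemma~\ref{lem:geom} on $\T$. So it is sufficient by Theorem~\ref{thm:weak}. We now assume that it fails.

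On the sphere, let $\{x_3=0\}$ avoid $\overline{\Omega_1}$, and let $u:=(x_1+\mathrm ix_2)^l$ and $k^2:=l(l+1)$. Then $\|Lu\|_{V'}\le C\|h\nabla u\|_{\Omega_1}\le Ce^{-ck}\|u\|$. By Lemma~\ref{lem:scalar}, $p$ grows exponentially along this sequence, which excludes exponential and polynomial decay.

On $\T$, Proposition~\ref{prop:strip} with $f=\Phi_l$ shows that $p$ is unbounded.

For the rectangle, we take $f:=\sum_\gamma\det(\gamma)\,\Phi_l\circ\gamma$, where $\gamma$ runs over the group of order four generated by the two reflections. Then $f$ is odd in both variables. If $\gamma$ changes the unit vector in the $y$-direction, $\langle\Phi_l\circ\gamma,\Phi_l\rangle\to0$ by the Riemann--Lebesgue lemma. If $\gamma\ne\mathrm{id}$ fixes this vector, it is a reflection which maps $S$ either to a disjoint strip or to itself, by maximality. In the latter case $\det(\gamma)\Phi_l\circ\gamma=\Phi_l$, since $\varphi$ is odd about $-b/2$. Hence $\langle f,\Phi_l\rangle$ does not tend to zero. By Proposition~\ref{prop:strip}, $h^2L^{-1}f$ is unbounded, and by \eqref{2-2} so is the resolvent of the rectangle. This proves b).

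The decay estimate in c) and its optimality on $\T$ follow from Proposition~\ref{prop:poly} and Remark~\ref{rem:criteria}. For the rectangle, let $\Omega_2$ be a strip along one side, and use $\one_S\varphi(x)\sin(ly)$ in place of $\Phi_l$ in the last step of the proof of Proposition~\ref{prop:poly}.
\end{proof}

\end{document}
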